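\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\BGH}{\mathbf{CH}}
\newcommand{\TR}{{\rm TR}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Formal cycles of fat points]{Formal cycles of fat points in all degrees, and Milnor $K$-theory via larger rigid cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Park's formal cycle class groups of the fat point $\Spec(k[t]/(t^m))$ in every bidegree and over every field $k$. They are the higher Chow groups of $k$. In particular, their asserted identification with the Milnor $K$-groups of $k[t]/(t^m)$ is false.

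We then enlarge the generic fiber of the formal cube by a factor $|t|^{-r}$. Over every field, the resulting Milnor range groups are the improved Milnor $K$-groups of $k[t]/(t^m)$ when $r\geq m$. When $r<m$, their relative parts are the big de Rham-Witt forms of length $r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field, $k_m:=k[t]/(t^m)$, $Y:=\Spec(k_m)$ and $\hX:=\Spf(k[[t]])$. J. Park \cite{Park} attached to $Y$ a complex $z^q(\hX \bmod Y,\bullet)$ of cycles on the formal schemes $\hX\times\square^n$, where $\square=\mathbb{P}^1\setminus\{1\}$. This article determines all of its homology groups $\BGH^q(k_m,n)$. The answer, Theorem \ref{thm:A}, contradicts the main theorem of \cite{Park}. Theorem \ref{thm:C} shows that the intended statement holds, with no hypothesis on $k$, once the cube is enlarged.

\subsection{Background and motivation}

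Nesterenko-Suslin \cite{NS} and B. Totaro \cite{Totaro} proved that $K_n^M(k)\simeq \CH^n(k,n)$. The higher Chow groups of S. Bloch \cite{Bloch} ignore nilpotents, so an analogue for $k_m$ needs new cycle groups. Park-\"Unver \cite{PU} treated characteristic $0$, using algebraic cycles over $k[[t]]$ up to congruence mod $t^m$.

The formal model came next. According to \cite[Theorem 1.2.1]{Park}, the group $\BGH^q(k_m,n)$ vanishes for $q>n$, and the graph map
$$gr_{k_m}: K_n^M(k_m)\to \BGH^n(k_m,n)$$
is bijective when $k$ has enough elements. The relative part is identified with big de Rham-Witt forms in characteristic $0$ in \cite[Theorem 1.6.1]{Park}, and the same is guessed there for all fields. The sequel \cite{ParkGen} invokes the first theorem to show that its theory detects nilpotents.

Since then, Elmanto-Morrow \cite{EM} have constructed a motivic cohomology of equicharacteristic schemes, whose Milnor range on local rings is the improved Milnor $K$-theory $\hK^M_n$ of Gabber-Kerz \cite{Kerz}. Park's preprint \cite{ParkPres} states a presentation of $\hK_n^M(k_m)$ for all $k$, by algebraic cycles over henselian rings with extra face conditions. We know of no earlier computation of the formal groups for $n>q$, and of no earlier correction to \cite{Park}.

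\subsection{The central result}

\begin{thm}\label{thm:A}
Let $k$ be any field, $m\geq 1$ and $q\geq 0$. Restriction to the special fiber is a chain homotopy equivalence $z^q(\hX\bmod Y,\bullet)\to z^q(k,\bullet)$. Hence
$$\BGH^q(k_m,n)\simeq \CH^q(k,n)\quad\text{for all } q,n\geq 0.$$
For $q=n$, this identifies $gr_{k_m}$ with the reduction $K_n^M(k_m)\to K_n^M(k)$. Thus the kernel of $gr_{k_m}$ is the entire relative Milnor $K$-group.
\end{thm}

Here the algebras that define the mod $Y$-equivalence are taken to be $t$-torsion free, as they are treated in \cite{Park}. If torsion is allowed, all the groups vanish (Remark \ref{remk:torsion}).

The contradiction with \cite[Theorem 1.2.1-(2)]{Park} can be seen by hand. The equation $y=1+t$ defines the empty formal subscheme of $\hX\times\square$, by the calculation in \cite[Example 2.2.6]{Park}. So $gr_{k_m}$ kills $1+t\in K_1^M(k_m)$. For $k=\mathbb{F}_2$, $m=2$ and $n=1$, its source is $\mathbb{Z}/2$ and its target is $0$. The gap is in the reciprocity argument of \cite[Lemma 4.2.4]{Park}. The complement of an affinoid curve in a compactification contains whole open discs, and one cannot assume that some coordinate equals $1$ at each of its points.

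The discrepancy occurs in every positive weight. For $k$ perfect of characteristic $p$, the relative part of ${\rm H}^1_{\rm mot}(k_m,\mathbb{Z}(q))$ is $\WW_{mq}(k)/V_m\WW_q(k)$ (see \cite[\S1.4]{EM}), whereas all relative formal groups are zero. Part (1) of the next theorem shows that changing the equivalence relation cannot make the graph map injective.

\begin{thm}\label{thm:A'}
Let $Y=\Spec(k[[t_1,\dots,t_d]]/I)$ be a fat point of any embedding dimension, and let $\hX=\Spf(k[[t_1,\dots,t_d]])$.
\begin{enumerate}
\item The map $z^q(\hX,\bullet)\to z^q(k,\bullet)$ is a chain homotopy equivalence.
\item So is $z^q(\hX\bmod Y,\bullet)\to z^q(k,\bullet)$, if $I$ is generated by polynomials that are homogeneous for some positive weights on the $t_j$.
\item For every $I$, we have $\BGH^q(Y,n)\simeq\CH^q(k,n)$ when $n\leq q$.
\end{enumerate}
\end{thm}

The proof applies to cycles the Swan-Weibel homotopy $t\mapsto ut$ from the $K$-theory of graded rings. The outcome parallels the theorem of J. Ayoub \cite[\S1.4]{Ayoub} that motives over a formal scheme depend only on its special fiber.

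\subsection{Connections to rigid geometry}

Let $K$ be a complete discretely valued field with uniformizer $t$. For $r\geq0$, consider the polydisc
$$\square_r^n:=\{\,|y_i-1|\geq |t|^r \text{ for all } i\,\}\subset(\mathbb{P}_K^1)^n.$$
The generic fiber of the formal cube is $\square^n_0$. Letting the radius grow is an idea that we take from the analytic $K$-theory of Kerz-Saito-Tamme \cite{KST}. Points of $\square_r^n$ modulo boundaries of analytic curves form a group $\CH_r^n(\Sp(K),n)$. Let $U^i\subset K_n^M(K)$ be the usual unit filtration.

\begin{thm}\label{thm:B}
For every complete discretely valued field $K$, of equal or mixed characteristic, and all $n\geq1$, $r\geq0$, the graph map induces an isomorphism
$$K_n^M(K)/U^{r+1}\simeq \CH^n_r(\Sp(K),n).$$
\end{thm}

The case $r=0$ corrects \cite[Corollary 4.2.7]{Park}. The main step is a reciprocity law on affinoid curves, whose proof does not compactify them.

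\subsection{The Milnor range and the relative parts}

In \S\ref{sec:large} we define groups $\BGH^n_r(k_m,n)$ using $\square_r^n$, keeping the special fiber condition and the mod $Y$-equivalence. For $r=0$ they are Park's groups.

\begin{thm}\label{thm:C}
Let $k$ be any field, $m,n\geq1$ and $r\geq0$. The graph map $\hK_n^M(k_m)\to\BGH^n_r(k_m,n)$ is well-defined and surjective.
\begin{enumerate}
\item If $r\geq m$, it is an isomorphism.
\item If $r<m$, then $\BGH^n_r(k_m,n)\simeq K_n^M(k)\oplus\WW_r\Omega_k^{n-1}$, where $\WW_0\Omega_k^{n-1}=0$.
\end{enumerate}
\end{thm}

Part (1) is the statement of \cite[Theorem 1.2.1-(2)]{Park} for the larger cubes, with no restriction on $|k|$. Part (2) with $r=m-1$ is that of \cite[Theorem 1.6.1]{Park}, in every characteristic. The bound $r\geq m$ cannot be lowered in general (Remark \ref{remk:sharp}).

Two questions are left open. We do not know whether Theorem \ref{thm:A'}-(2) holds for all $I$, and we study the larger cubes only in the Milnor range.

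\medskip

\textbf{Conventions.} Differential forms are absolute. The whole cube counts as one of its faces. We use freely the standard properties of residues and norms on Milnor $K$-groups of fields: transitivity, the projection formula, base change, compatibility of norms with residues, and reciprocity on $\mathbb{P}^1$ (see \cite[Ch.~7]{GSz}).

\section{Some definitions and recollections}

\subsection{Formal cycles}\label{sec:formal}

Let $R=k[[t_1,\dots,t_d]]$ with maximal ideal $\fm$, and let $\hX=\Spf(R)$. The coordinate $x=1/(1-y)$ identifies $\square$ with $\mathbb{A}^1$. The faces $y=\infty$ and $y=0$ become $x=0$ and $x=1$. A cycle on $\hX\times\square^n$ is by definition a cycle on the spectrum of the regular ring
$$P_n:=k[x_1,\dots,x_n][[t_1,\dots,t_d]].$$

Call a closed subset $W\subset\Spec(P_n)$ \emph{$q$-admissible} if its special fiber $W_0\subset\square^n_k$ meets each face $F$ in codimension $\geq q$ in $F$. This is the condition (\textbf{SF}) of \cite[Definition 2.2.2]{Park}. All maximal ideals of $P_n$ contain $\fm$ and have height $n+d$, and likewise on each face. By Krull's height theorem, $W$ therefore meets $\hX\times F$ in codimension $\geq q$, which is the other condition (\textbf{GP}).

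The group $z^q(\hX,n)$ consists of the codimension $q$ cycles with $q$-admissible support, modulo degenerate cycles. The boundary is $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. A nonempty closed subset has nonempty special fiber, so $z^q(\hX,n)=0$ for $n<q$.

For a perfect complex $E$ on a regular scheme with support of codimension $\geq q$, let $[E]$ be the alternating sum of the codimension $q$ cycles of its homology sheaves.

\begin{lem}\label{lem:pull}
Let $f:S'\to S$ be a morphism of regular noetherian affine schemes of finite dimension. Let $W\subset S$ be closed, with $W$ and $f^{-1}(W)$ both of codimension $\geq q$. There is a unique homomorphism $f^*$ from codimension $q$ cycles supported on $W$ to those supported on $f^{-1}(W)$ such that $f^*[E]=[\mathbf{L}f^*E]$ for all $E$ supported on $W$. It is compatible with composition.
\end{lem}

\begin{proof}
The map $E\mapsto[E]$ from $K_0^W(S)$ to cycles is onto. Its kernel is the step $F^{q+1}$ of the filtration by codimension of support. By Gillet-Soul\'e \cite[\S5]{GS}, $F^{q+1}\otimes\mathbb{Q}$ is the sum of the Adams eigenspaces of weights $>q$, so $\mathbf{L}f^*$ preserves it. As cycle groups are torsion free, $f^*$ exists. The formula gives the other assertions.
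\end{proof}

Faces and degeneracies are instances of $f^*$. So are restriction to the special fiber and pull-back from $k$. These give maps of complexes
$$\spe:z^q(\hX,\bullet)\to z^q(k,\bullet),\qquad \pi^*:z^q(k,\bullet)\to z^q(\hX,\bullet),\qquad \spe\circ\pi^*={\rm Id}.$$

\subsection{The mod $Y$-equivalence}

Let $I\subset R$ be $\fm$-primary and $Y=\Spec(R/I)$.

\begin{defn}\label{defn:modY}
A \emph{congruent pair} consists of two finite $P_n$-algebras $\mathcal{A}_1,\mathcal{A}_2$, flat over $R$ and with $q$-admissible supports, such that $\mathcal{A}_1/I\mathcal{A}_1\simeq\mathcal{A}_2/I\mathcal{A}_2$ as $P_n$-algebras. When $d=1$ we also require, as in \cite[Definition 2.4.1]{Park}, that the supports have pure codimension $q$.

Let $\mathcal{M}\subset z^q(\hX,\bullet)$ be the smallest subcomplex containing $[\mathcal{A}_1]-[\mathcal{A}_2]$ for all congruent pairs. The quotient is $z^q(\hX\bmod Y,\bullet)$, and its $n$-th homology is $\BGH^q(Y,n)$.
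\end{defn}

By flatness, $\spe[\mathcal{A}_j]=[\mathcal{A}_j/\fm\mathcal{A}_j]$. Hence $\spe(\mathcal{M})=0$.

\begin{remk}\label{remk:torsion}
In \cite{Park}, flatness is not part of the definition, but \cite[Lemma 2.2.8]{Park} asserts it and later arguments use it. It has to be imposed. For an admissible integral cycle $Z$, the algebras $\mathcal{O}_Z\times\mathcal{O}_Z$ and $\mathcal{O}_Z\times\mathcal{O}_Z/(t^m)$ agree mod $t^m$, and their cycles are $2Z$ and $Z$. Allowing this pair would make the quotient complex zero.
\end{remk}

\subsection{The unit filtration}\label{sec:filt}

We need two identities in the Milnor $K$-ring of a field. The first is \cite[Lemma 1.3]{Milnor}:
\begin{equation}\label{eqn:sum}
\{a_1,\dots,a_N\}=0\quad\text{if } a_1+\dots+a_N=1.
\end{equation}
The second, valid when all entries are nonzero, is
\begin{equation}\label{eqn:prod}
\{1-a,1-b\}=\Big\{1-ab,\ -\frac{a(1-b)}{1-a}\Big\}.
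\end{equation}
It follows from $\{A,B\}=\{A+B,-B/A\}$ with $A=1-a$ and $B=a(1-b)$.

Let $K$ be a discretely valued field with ring $\mathcal{O}_K$ and uniformizer $t$. For $i\geq1$, let $U^i\subset K_n^M(K)$ be generated by the symbols $\{a,b_2,\dots,b_n\}$ with $a\in1+t^i\mathcal{O}_K$ and $b_l\in K^\times$. Let $D^i\subset U^i$ be generated by those with all $b_l\in\mathcal{O}_K^\times$. Then $U^i$ is generated by $D^i$ and the symbols $\{a,t,b_3,\dots,b_n\}$ with units $b_l$. Applying \eqref{eqn:prod} to $t$ and an element of $t^i\mathcal{O}_K$ gives
\begin{equation}\label{eqn:UD}
U^{i+1}\subset D^i\subset U^i.
\end{equation}

Now let $R=k[[t]]$ and $K=k(\!(t)\!)$. We use the following results.

\begin{enumerate}
\item[(K)] (M. Kerz \cite[Proposition 10, Theorem 13]{Kerz}) For a local ring, $K_n^M\to\hK_n^M$ is onto, and it is bijective if $n=1$ or the residue field is infinite. The group $\hK_n^M(R)$ maps isomorphically onto the kernel of the residue $K_n^M(K)\to K^M_{n-1}(k)$. Consequently $\hK_n^M(R)=K_n^M(k)\oplus U^1$.
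\item[(RS)] (R\"ulling-Saito \cite[Theorem 4.8]{RS}) There are compatible isomorphisms $\gamma:\WW_r\Omega_k^{n-1}\to U^1/U^{r+1}$. For $a\in k$ and a tuple $b$ in $k^\times$,
$$\gamma(V_i[a]\,d\log[b])=\{1-at^i,b\},\qquad \gamma(dV_i[a]\,d\log[b])=-\{1-at^i,t,b\}.$$
Here $d\log[b]$ is the product of the forms $d\log[b_l]$.
\end{enumerate}

\begin{lem}\label{lem:km}
We have $\hK_n^M(R)/D^m\simeq\hK_n^M(k_m)$.
\end{lem}

\begin{proof}
The map is onto by (K), and the case $n=1$ is clear. If $k$ is infinite, lifting the entries of a symbol defines an inverse, since Steinberg relations lift. If $k$ is finite and $n\geq2$, then $K_n^M(k)=0$ and $\WW_m\Omega^{n-1}_k=0$. So $\hK_n^M(R)=U^{m+1}\subset D^m$, and both sides vanish.
\end{proof}

\subsection{Cycles on larger cubes}\label{sec:large}

Let $K$ be complete and $r\geq0$. Then $\square_r^n=\Sp(T_n)$ for the Tate algebra $T_n=K\{x_1,\dots,x_n\}$, where now $y_i=1-t^r/x_i$. The faces are given by $x_i=0$ and $x_i=t^r$. We refer to \cite{BGR} for basic facts on $T_n$. It is flat over $K[x_1,\dots,x_n]$. Its maximal ideals correspond to the closed points of $\square^n_K$ with all $|x_i|\leq1$, and the completed local rings agree.

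\begin{defn}
For $l=n,n+1$, let $z^n_r(\Sp(K),l)$ be the group of codimension $n$ cycles on $\Spec(T_l)$ that meet all faces properly. Let $\CH^n_r(\Sp(K),n)$ be the cokernel of the boundary $\partial$ between these two groups.
\end{defn}

For $r=0$ this is the group of \cite[Definition 4.2.1]{Park}. Following \cite{Totaro}, for a closed point $w$ of $\mathbb{G}^n_{m,K}$ put
$$\Upsilon(w):=N_{K(w)/K}\{y_1(w),\dots,y_n(w)\}\in K_n^M(K),$$
and extend $\Upsilon$ linearly. Call $w$ a \emph{unit point} if $|y_i(w)|=1$ for all $i$.

Return to $R=k[[t]]$. By (K), $\Upsilon$ sends unit points into $\hK_n^M(R)$. A \emph{marked algebra} is a finite flat $R$-algebra $B$ with $n$ chosen units $y_1,\dots,y_n$. The module $B\otimes_RK$ defines a $0$-cycle $[B]$ of unit points of $\mathbb{G}^n_{m,K}$. Let $[B]_r$ be its part in $\square_r^n$.

\begin{defn}\label{defn:large}
Let $z_r^n(\hX,n)$ be the free abelian group on the unit points of $\square_r^n$. Let $z_r^n(\hX,n+1)$ consist of the $C\in z_r^n(\Sp(K),n+1)$ such that
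\begin{enumerate}
\item the restriction of $C$ to $\square_0^{n+1}$ is the generic fiber of an admissible cycle on $\hX\times\square^{n+1}$, and
\item $\partial C\in z^n_r(\hX,n)$.
\end{enumerate}
Let $\mathcal{M}_r$ be generated by the cycles $[B_1]_r-[B_2]_r$, where $B_1,B_2$ are marked algebras with a $k_m$-algebra isomorphism $B_1/(t^m)\simeq B_2/(t^m)$ that respects the markings. Put
$$\BGH^n_r(k_m,n):=z^n_r(\hX,n)\big/\big(\partial z_r^n(\hX,n+1)+\mathcal{M}_r\big).$$
\end{defn}

Condition (2) is modeled on the partial compactness of \cite[\S2.2]{PU}. For $r=0$ it is automatic. Moreover, $[B]_0$ is obtained by discarding the local factors of $B$ in which some $y_i$ has residue $1$. Isomorphisms mod $t^m$ respect this operation, and what remains is a pair as in Definition \ref{defn:modY}. Hence $\BGH^n_0(k_m,n)=\BGH^n(k_m,n)$.

\section{The scaling homotopy}

\subsection{The homotopy on cycles}

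We use the notations of \S\ref{sec:formal}. Fix integers $e_1,\dots,e_d\geq1$, and write $(u,x_1,\dots,x_n)$ for the coordinates of $\square^{n+1}$. Define $h:\Spec(P_{n+1})\to\Spec(P_n)$ by the continuous $k$-algebra map
$$h^\sharp(x_i)=x_i,\qquad h^\sharp(t_j)=u^{e_j}t_j.$$
The completion of the cube is essential here: $h^\sharp$ maps $k[[t]]$ into $k[u][[t]]$, but not into $k[[t]][u]$.

\begin{prop}\label{prop:homotopy}
Pull-back along $h$ defines maps $H:z^q(\hX,n)\to z^q(\hX,n+1)$ with
$$\partial H+H\partial={\rm Id}-\pi^*\circ\spe.$$
\end{prop}

\begin{proof}
On special fibers, $h$ is the projection that forgets $u$. If $W$ is $q$-admissible, the special fiber of $h^{-1}(W)$ is $\square\times W_0$, so $h^{-1}(W)$ is $q$-admissible. Thus Lemma \ref{lem:pull} defines $H=h^*$. Since $h$ commutes with the projections that forget an $x_i$, the map $H$ preserves degenerate cycles.

The restriction of $h$ to $u=1$ is the identity. Its restriction to $u=0$ corresponds to $P_n\to k[x_1,\dots,x_n]\to P_n$. Also, $h$ commutes with the faces in the variables $x_i$. By the functoriality in Lemma \ref{lem:pull},
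$$\partial_1^0H={\rm Id},\qquad\partial_1^\infty H=\pi^*\circ\spe,\qquad\partial_{i+1}^\epsilon H=H\partial_i^\epsilon.$$
The alternating sum is the stated formula.
\end{proof}

\subsection{Compatibility with the equivalence}

\begin{lem}\label{lem:stable}
Suppose that $I$ is generated by polynomials that are homogeneous for the weights $\deg t_j=e_j$. Then $H(\mathcal{M})\subset\mathcal{M}$.
\end{lem}

\begin{proof}
Let $(\mathcal{A}_1,\mathcal{A}_2)$ be a congruent pair. The derived special fiber of $\mathbf{L}h^*\mathcal{A}_j$ is $(\mathcal{A}_j/\fm\mathcal{A}_j)[u]$, placed in degree $0$. By Nakayama's lemma and the local criterion of flatness, $\mathbf{L}h^*\mathcal{A}_j=h^*\mathcal{A}_j$, and this algebra is flat over $R$. Hence $H[\mathcal{A}_j]=[h^*\mathcal{A}_j]$. By homogeneity, $h^\sharp(I)\subset IP_{n+1}$, so the given isomorphism mod $I$ pulls back to an isomorphism mod $I$.

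When $d=1$, the morphism $h$ is flat by the local criterion: $u^{e_1}t$ is a nonzerodivisor in the Jacobson radical of $P_{n+1}$, and the quotient by it is flat over $k[x_1,\dots,x_n]$. So $h$ also preserves pure codimension.

Thus $(h^*\mathcal{A}_1,h^*\mathcal{A}_2)$ is a congruent pair, and $Hg\in\mathcal{M}$ for $g=[\mathcal{A}_1]-[\mathcal{A}_2]$. Since $\spe(g)=0$, we also get $H\partial g=g-\partial Hg\in\mathcal{M}$. The elements $g$ and $\partial g$ generate $\mathcal{M}$.
\end{proof}

\begin{remk}
One could define $\mathcal{M}$ by all pairs of perfect complexes with admissible supports whose derived restrictions to $Y\times\square^n$ are isomorphic. Under the hypothesis of the lemma, these pairs are stable under $\mathbf{L}h^*$, and $\spe$ kills their differences. So Theorems \ref{thm:A} and \ref{thm:A'} hold for this variant too, with the same proofs.
\end{remk}

\section{The regulators}

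In \S\ref{sec:norm} and \S\ref{sec:rec}, $K$ is any complete discretely valued field, with residue field $k$. Fix $r\geq0$ and put $c=t^r$. For a finite extension $L/K$, let $J(L)\subset K^M_*(L)$ be the ideal generated by the $a\in L^\times$ with $|a-1|<|c|$. The degree $n$ part of $J(K)$ is $U^{r+1}$.

The following observation will be used repeatedly. Let $w$ be a closed point of a regular algebraic or affinoid curve over $K$.
\begin{enumerate}
\item[$(\star)$] If a class $\sigma$ over the function field is a multiple of $\{g\}$, where $g$ is regular at $w$ and $|g(w)-1|<|c|$, then $\partial_w\sigma\in J(K(w))$.
\end{enumerate}
Indeed, $\partial_w(\{g\}\sigma')=\pm\{g(w)\}\partial_w\sigma'$.

\subsection{Norms}\label{sec:norm}

Estimates for the norm on the unit filtration go back to K. Kato; see M. Morrow \cite{Morrow}. We prove the version with strict inequalities that we need.

\begin{lem}\label{lem:norm}
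For finite extensions $K\subset F\subset L$, we have $N_{L/F}J(L)\subset J(F)$.
\end{lem}

\begin{proof}
We use induction on $[L:F]$. Consider a generator $\alpha=\{a,b_2,\dots,b_n\}$ with $0<|a-1|<|c|$. By the projection formula for $L/F(a)$, we may assume $L=F(a)\neq F$.

Put $\theta=c/(1-a)$, so that $|\theta|>1$. Let $f\in F[x]$ be its minimal polynomial, scaled so that $f(0)=1$. All roots of $f$ have absolute value $>1$. Hence all coefficients of the polynomial $(1-f)/x$ have absolute value $<1$. Write $b_l=p_l(\theta)$ with $\deg p_l<[L:F]$, and set
$$\sigma=\{f,\ 1-c/x,\ p_2,\dots,p_n\}\in K_{n+1}^M(F(x)).$$
The residue of $\sigma$ at $f=0$ is $\pm\alpha$. Every other point $w\in\mathbb{P}^1_F$ with nonzero residue has degree $<[L:F]$. By reciprocity and induction, it suffices to show that $\partial_w\sigma\in J(F(w))$ for these points.

If $|x(w)|>1$ or $w=\infty$, apply $(\star)$ with $g=1-c/x$. If $|x(w)|\leq1$, apply $(\star)$ with $g=1-c(1-f)/x$. This is allowed, because $\sigma$ is a multiple of $\{g\}$ by \eqref{eqn:prod}.
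\end{proof}

\subsection{Reciprocity on affinoid curves}\label{sec:rec}

\begin{prop}\label{prop:rec}
For $C\in z_r^n(\Sp(K),n+1)$, we have $\Upsilon(\partial C)\in U^{r+1}$.
\end{prop}

\begin{proof}
We may assume that $C$ is integral. Put $N=n+1$. For a normal affinoid domain $E$ of dimension $1$, write
$$\Res_E:=\sum_{w\in\Sp(E)}N_{K(w)/K}\circ\partial_w:\ K^M_{N}({\rm Frac}(E))\to K_n^M(K).$$
Let $E$ be the normalization of $\mathcal{O}(C)$, which is finite over $\mathcal{O}(C)$. Since $C$ meets the faces properly, at most one $y_i$ has a zero or a pole at any given point of $\Sp(E)$. Therefore, as in \cite[\S3]{Totaro},
$$\Upsilon(\partial C)=\pm\Res_E\{y_1,\dots,y_N\}.$$

\emph{Step 1: a linear projection.} The closure of $C$ in $\Spec(\mathcal{O}_K\{x_1,\dots,x_N\})$ has special fiber $C_0\subset\mathbb{A}^N_k$ of dimension $\leq1$. So $C_0$ has finitely many points at infinity in $\mathbb{P}^N_k$. If $k$ is infinite, choose $z=\sum\lambda_ix_i$ with all $\lambda_i\in\mathcal{O}_K^\times$, whose reduction vanishes at none of them. Then $C_0$ is finite over $k[z]$. By completeness, $\mathcal{O}(C)$ is finite over $K\{z\}$, and $K\{z\}\to E$ is injective as $\dim C=1$.

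If $k$ is finite, such a $z$ exists over every unramified extension $K'$ of large enough degree. Steps 2 and 3 for the components of $C_{K'}$, followed by Lemma \ref{lem:norm}, give $[K':K]\,\Upsilon(\partial C)\in U^{r+1}$. Two coprime degrees then give the result. So we may assume that $z$ exists over $K$.

\emph{Step 2: a decomposition of the symbol.} For $S\subset\{1,\dots,N\}$, let $v_i^S=\lambda_i(x_i-c)$ if $i\in S$, and $v_i^S=\lambda_ix_i$ otherwise. Then $\sum_iv_i^S=z-c_S$, where $c_S=c\sum_{i\in S}\lambda_i$. All these functions are nonzero in $E$. As $y_i=(x_i-c)/x_i$, multilinearity gives
$$\{y_1,\dots,y_N\}=\sum_S(-1)^{N-|S|}\{v_1^S/z,\dots,v_N^S/z\}.$$
Modulo multiples of $\{1-c_S/z\}$, the denominators $z$ in the term of index $S$ may be replaced by $z-c_S$. The term then vanishes by \eqref{eqn:sum}. Hence
$$\{y_1,\dots,y_N\}=\sum_S\{1-c_S/z\}\,\beta_S$$
for some $\beta_S\in K_n^M({\rm Frac}(E))$.

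Let $F={\rm Frac}(K\{z\})$. We have $\Res_E=\Res_{K\{z\}}\circ N_{{\rm Frac}(E)/F}$. By the projection formula, it remains to prove that $\Res_{K\{z\}}(\sigma)\in U^{r+1}$ for
$$\sigma=\{1-a/z,f_1,\dots,f_n\},\qquad a\in c\,\mathcal{O}_K,\quad f_l\in F^\times.$$

\emph{Step 3: the disc.} By Weierstrass preparation, and because units of $K\{z\}$ can be approximated by polynomials, $F^\times$ is generated by $K(z)^\times$ and $1+t^{r+1}\mathcal{O}_K\{z\}$. If some $f_l$ lies in the second group, $(\star)$ applies at every point of the disc, and Lemma \ref{lem:norm} concludes.

Otherwise we may assume that all $f_l$ lie in $K(z)^\times$. Reciprocity on $\mathbb{P}^1_K$ gives
$$\Res_{K\{z\}}(\sigma)=-\sum_{|z(w)|>1}N_{K(w)/K}\,\partial_w\sigma,$$
where the sum includes $w=\infty$. At each of these points $(\star)$ applies with $g=1-a/z$. Lemma \ref{lem:norm} finishes the proof.
\end{proof}

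\subsection{A comparison with Quillen $K$-theory}

From now on $R=k[[t]]$ and $K=k(\!(t)\!)$. Quillen $K$-theory has transfers for all finite flat algebras. The next result lets us use them to control the mod $Y$-equivalence. Its proof rests on the weight decomposition of Hesselholt-Madsen \cite{HM97}. For related comparisons of pro-groups, see Gupta-Krishna \cite{GK}.

\begin{prop}\label{prop:inj}
If $\alpha\in U^1\subset\hK_n^M(R)$ has trivial image in $K_n(k_m)$, then $\alpha\in D^m$.
\end{prop}

Fix $1\leq i\leq m$. In characteristic $p$, write $i=jp^{s-1}$ with $p\nmid j$. In characteristic $0$, put $j=i$ and $s=1$, and read $W_s\Omega$ as $\Omega$ and $\TR^s$ as Hochschild homology over $\mathbb{Q}$. We recall three facts, which are classical in characteristic $0$.

\begin{enumerate}
\item[(T1)] There is a natural map $\lambda:W_s\Omega^n_A\to\TR^s_n(A)$. The trace $K_n(A)\to\TR_n^s(A)$ sends a symbol $\{b\}$ to $\lambda(d\log[b])$, up to a universal sign \cite{GH}. For $A$ ind-smooth over the prime field, such as $k[t]$, the map $\lambda$ is naturally split injective \cite[Theorem B]{Hess}.
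\item[(T2)] The algebra $W_s\Omega^*_{k[t]}$ has a weight grading, which $d$ preserves, and in which $V^e[t^l]$ has weight $lp^{s-1-e}$. For $l\geq1$, the part of $W_s\Omega^n_{k[t]}$ of weight $lp^{s-1}$ is
$$[t]^l\,W_s\Omega^n_k\ \oplus\ [t]^l\,d\log[t]\ W_s\Omega_k^{n-1},$$
with unique coefficients. The part of weight $1$ consists of the forms $V^{s-1}(t\mu)+dV^{s-1}(t\nu)$ with $\mu\in\Omega^n_k$ and $\nu\in\Omega_k^{n-1}$. See \cite[Theorem B]{HM04}, and \cite{Cos} for $p=2$.
\item[(T3)] The groups $\TR^s_n(k[t])$ and $\TR_n^s(k_m)$ are graded by weight, compatibly with $\lambda$. The map between them is bijective in weights $<m$. In weight $m$, its kernel is the image of the weight $1$ part under $t\mapsto t^m$.
\end{enumerate}

To see (T3), use the equivariant equivalence ${\rm THH}(k(\Pi))\simeq{\rm THH}(k)\wedge B^{\rm cy}(\Pi)$ for pointed monoids $\Pi$ \cite{HM97}, and grade the cyclic bar construction by total degree in $t$. The constructions for $\{0,1,t,t^2,\dots\}$ and for its quotient by $t^m$ coincide in weights $<m$. In weight $m$, the second is the quotient of the first by the cyclic subset generated by the vertex $t^m$. This subset is the isomorphic image of the weight $1$ part under $t\mapsto t^m$. The long exact sequence of this cofibration gives (T3).

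\begin{proof}[Proof of Proposition \ref{prop:inj}]
The map $W_s\Omega^*_{k[t]}\to W_s\Omega^*_{k_M}$ is bijective in weights $<M$. Letting $M$ grow, we see that a form over $R$ has a component in each weight of $W_s\Omega^*_{k[t]}$. As $R$ is regular, $W_s\Omega^n_R\subset W_s\Omega^n_K$, and $d\log$ maps $\hK_n^M(R)$ into $W_s\Omega^n_R$. For $\beta\in\hK_n^M(R)$, let $\omega_i(\beta)$ be the weight $i$ component of $d\log\beta$. Let $\tau_i(\beta)\in W_s\Omega_k^{n-1}$ be the coefficient of $[t]^jd\log[t]$ in $\omega_i(\beta)$.

\medskip

\textbf{Claim:} \emph{$\tau_i$ kills $U^{i+1}$ and is injective on $U^i/U^{i+1}$.}

\medskip

Ghost components show that $[1-x]=1-\sum_{e<s}V^e[x]$ in $W_s(\mathbb{Z}[x]/(x^2))$. So if $x\in R$ satisfies $x\equiv at^l$ mod $t^{l+1}$, with $a\in k$ and $l\geq1$, then
$$d\log[1-x]=-dV^{s-1}[at^l]+(\text{terms of weight}>l).$$
This computes $\tau_i$ on $D^l$ for $l\geq i$. For the remaining generators $\{1-x,t,b\}$ of $U^l$, use the equality
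$$[t]\,d\log\{1-x,t,b\}=d\log[1-x]\;d[t]\;d\log[b]$$
in $W_s\Omega_R^n$, and note that multiplication by $[t]$ is injective on the weight $i$ part by (T2). We find that $\tau_i(U^{i+1})=0$. Since $V^{s-1}[at^i]=[t]^jV^{s-1}[a]$, we also find, for $a\in k$ and tuples $b$ in $k^\times$,
\begin{equation}\label{eqn:tau}
\begin{aligned}
\tau_i\{1-at^i,b\}&=-jV^{s-1}[a]\,d\log[b],\\
\tau_i\{1-at^i,t,b\}&=dV^{s-1}[a]\,d\log[b].
\end{aligned}
\end{equation}

These symbols generate $U^i/U^{i+1}$, which $\gamma$ identifies with the kernel of the restriction $\WW_i\Omega_k^{n-1}\to\WW_{i-1}\Omega_k^{n-1}$. As $F_jV_j=j$ and $F_jdV_j=d$, the formulas of (RS) show that $\tau_i\circ\gamma=-F_j$ on this kernel. Now the Frobenius maps $F_{j'}$, for $j'\leq i$ invertible in $k$, decompose $\WW_i\Omega_k^{n-1}$ into its $p$-typical factors (ghost factors in characteristic $0$). The kernel lies in the factor $j'=j$. This proves the Claim.

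\medskip

Let $\alpha$ be as in the proposition. By (T1) and (T3), $\omega_i(\alpha)=0$ for all $i<m$. Applying the Claim for $i=1,\dots,m-1$ in turn gives $\alpha\in U^m$.

For $i=m$, the facts (T1)--(T3) show that $\omega_m(\alpha)$ is the image of a weight $1$ form under $t\mapsto t^m$. That is,
$$\omega_m(\alpha)=[t]^jV^{s-1}\mu+d\big([t]^jV^{s-1}\nu\big),$$
and so $\tau_m(\alpha)=jV^{s-1}\nu$. Write $\nu=\sum a\,d\log b$. By \eqref{eqn:tau}, $\tau_m$ kills $\alpha+\sum\{1-at^m,b\}$. By the Claim this element lies in $U^{m+1}$, hence in $D^m$ by \eqref{eqn:UD}. Therefore $\alpha\in D^m$.
\end{proof}

\subsection{An argument for pairs of algebras}

\begin{prop}\label{prop:pairs}
If two marked algebras $B_1,B_2$ are isomorphic mod $t^m$, then $\Upsilon[B_1]-\Upsilon[B_2]\in D^m$.
\end{prop}

\begin{proof}
Call the difference $\alpha$. Let $B$ be a local marked algebra with residue field $k'$. By the compatibility of norms with residues, the image of $\Upsilon[B]$ in $K_n^M(k)$ is
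$$\frac{{\rm rank}_RB}{[k':k]}\ N_{k'/k}\{\bar y_1,\dots,\bar y_n\}.$$
This depends only on $B/(t)$. Summing over local factors, we get $\alpha\in U^1$.

For any marked algebra $B$, consider the transfer ${\rm tr}_{B/R}\{y_1,\dots,y_n\}\in K_n(R)$. Filter $B\otimes_RK$ by a composition series. Additivity, and the compatibility of Milnor norms with Quillen transfers for fields, show that this transfer has the same image in $K_n(K)$ as $\Upsilon[B]$. The map $K_n(R)\to K_n(K)$ is injective \cite[\S7, Theorem 5.13]{Quillen}, so the two agree in $K_n(R)$.

Finite flat transfers commute with base change. Hence the image of $\Upsilon[B]$ in $K_n(k_m)$ depends only on $B/(t^m)$ with its marking. So $\alpha$ vanishes in $K_n(k_m)$, and Proposition \ref{prop:inj} applies.
\end{proof}

\section{The proofs of the main theorems}

\subsection{The formal cubes}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:A'}]
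We begin with Theorem \ref{thm:A'}. Part (1) follows from Proposition \ref{prop:homotopy} and $\spe\circ\pi^*={\rm Id}$. For (2), both $\spe$ and $H$ descend to the quotient by $\mathcal{M}$, the latter by Lemma \ref{lem:stable}.

For (3), both sides vanish when $n<q$. Since $z^q(\hX,q-1)=0$, the first of the maps
$${\rm H}_q(z^q(\hX,\bullet))\to\BGH^q(Y,q)\to\CH^q(k,q)$$
is onto. The composite is bijective by (1), so both maps are bijective.

Taking $I=(t^m)$ in (2) gives the equivalence of Theorem \ref{thm:A}. The map $\spe$ sends the graph of $(a_1,\dots,a_n)$ to the graph of $(\bar a_1,\dots,\bar a_n)$, both being empty if some $\bar a_i=1$. The assertion on $gr_{k_m}$ follows from $K_n^M(k)\simeq\CH^n(k,n)$.
\end{proof}

\subsection{The isomorphism over $K$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Flat pull-back of algebraic cycles to $\square_r^n$ and $\square_r^{n+1}$ commutes with $\partial$, and it is onto in degree $n$. By \cite{Totaro}, we obtain a surjection
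$$K_n^M(K)\simeq\CH^n(K,n)\to\CH_r^n(\Sp(K),n).$$
It kills $U^{r+1}$, because the graph of a generator of $U^{r+1}$ lies outside $\square^n_r$. By Proposition \ref{prop:rec}, $\Upsilon$ induces a map $\CH_r^n(\Sp(K),n)\to K_n^M(K)/U^{r+1}$. The composite endomorphism of $K_n^M(K)/U^{r+1}$ fixes each symbol whose graph lies in $\square^n_r$. All other symbols belong to $U^{r+1}$. So the composite is the identity.
\end{proof}

\subsection{The isomorphism over $k_m$}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show that $\Upsilon$ induces an isomorphism
\begin{equation}\label{eqn:final}
\BGH^n_r(k_m,n)\to\hK_n^M(R)/(D^m+U^{r+1})
\end{equation}
that sends graphs to symbols. By \eqref{eqn:UD}, the denominator is $D^m$ if $r\geq m$, and $U^{r+1}$ if $r<m$. So the theorem will follow from Lemma \ref{lem:km}, (K) and (RS).

By Lemma \ref{lem:norm}, $\Upsilon$ sends points outside $\square_r^n$ into $U^{r+1}$. Hence $\Upsilon[B]_r\equiv\Upsilon[B]$ mod $U^{r+1}$ for every marked algebra $B$. Propositions \ref{prop:rec} and \ref{prop:pairs} now show that \eqref{eqn:final} is well-defined. Taking $B=R$ shows that it sends graphs to symbols, so it is onto.

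For injectivity, let $\xi\in z^n_r(\hX,n)$ satisfy $\Upsilon(\xi)\in D^m+U^{r+1}$. Let $R^h$ be the henselization of $k[t]_{(t)}$, with fraction field $K^h$. Each point $w$ of $\xi$ is the cycle of the marked algebra $\mathcal{O}_{K(w)}$. Marked algebras with a chosen basis of given size are parametrized by a $k$-scheme of finite type. By Greenberg's approximation theorem \cite{Greenberg}, $\mathcal{O}_{K(w)}$ is isomorphic mod $t^m$ to a marked algebra defined over $R^h$. Modulo $\mathcal{M}_r$, we may thus assume that $\xi$ is the pull-back to $\square^n_r$ of a cycle $\xi'$ of unit points of $\square^n_{K^h}$.

Since $K^h$ is dense in $K$, the map $K_n^M(K^h)/U^{r+1}\to K_n^M(K)/U^{r+1}$ is bijective. Its inverse approximates the entries of a symbol, and this respects the Steinberg relations. The map also matches the images of the two subgroups $D^m$. Hence we can subtract from $\xi'$ a combination of graphs of generators of $D^m$ and $U^{r+1}$ over $K^h$, and obtain a cycle $\zeta$ with $\Upsilon(\zeta)=0$ in $K_n^M(K^h)$.

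On $\square^n_r$, the graphs of the first kind lie in $\mathcal{M}_r$, as one sees by replacing their first entry by $1$. Those of the second kind are empty. So the pull-back $\zeta_r$ of $\zeta$ lies in $z^n_r(\hX,n)$, and it has the same class as $\xi$.

Spread $\zeta$ out to $S\times\square^n$, for an affine \'etale neighborhood $(S,o)$ of $0\in\mathbb{A}^1_k$. Each of its points either is a unit point or has a coordinate congruent to $1$ mod $t$. Hence $\zeta$ meets no proper face over $o$, and after shrinking $S$ it meets none at all. By \cite{Totaro} and Gersten injectivity \cite[Theorem (10.1)]{Bloch}, its class in $\CH^n(S,n)$ vanishes after refining $S$.

The moving lemma for smooth affine schemes says that the cycles meeting all $\{o\}\times F$ properly form a quasi-isomorphic subcomplex of $z^n(S,\bullet)$. See \cite[Part I, Ch.~II, \S3.5]{Levine}, and \cite[\S1]{KL} for the cubical version. So $\zeta=\partial C$ for such a cycle $C$. The flat pull-back of $C$ to $\hX\times\square^{n+1}$ is admissible. Its pull-back to $\square_r^{n+1}$ has boundary $\zeta_r$, and so satisfies both conditions of Definition \ref{defn:large}. Hence the class of $\xi$ is zero.
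\end{proof}

\begin{remk}\label{remk:sharp}
For $r=m-1$, the kernel of the graph map is $U^m/D^m$. This is zero if $n=1$. It is also zero if $m\in k^\times$: it is then $m$-divisible, and it is killed by $m$ because $\{1-at^m,at^m\}=0$ for $a\in k^\times$.

Now suppose that ${\rm char}(k)=p$ divides $m$, and let $a\in k\setminus k^p$. The symbol $\{1-t,1-at^{m-1}\}$ lies in $U^m$ by \eqref{eqn:prod}. Its image under $d\log$ in $\Omega^2_{k_m}$ is $t^{m-1}dt\wedge da$, which is nonzero since $d(t^m)=0$ imposes no relation. So $r=m-1$ does not suffice in Theorem \ref{thm:C}-(1).

In this case the surjection $\hK_2^M(k_m,(t))\to\WW_{m-1}\Omega^1_k$ given by (RS) is not injective. An isomorphism between these two groups, as announced in \cite{ParkDRW}, cannot be given by this map.
\end{remk}

\end{document}
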